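# Minimax rates for the Lévy density of infinitely divisible moving averages with infinite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pure jump moving average random field with known kernel is observed at $n$ points of a fixed lattice. We study how well the Lévy density of its integrator can be estimated when the kernel has unbounded support, long memory included. The answer is governed by the smallest volume $S(T)$ to which a linear filter can confine the kernel, up to an error $e^{-T}$. For integrators of gamma type, the negative logarithm of the minimax risk is comparable to the solution $T$ of $TS(T)=\log n$. We compute $S$, up to logarithmic factors, for Gaussian, Matérn and Cauchy kernels. For compound Poisson integrators, we obtain polynomial rates for power-law kernels on the line and for Markov Matérn fields in the plane. No mixing condition and no Mellin inversion is used.

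## 1 Introduction

Let $\Lambda$ be a stationary, independently scattered, infinitely divisible random measure on $\mathbb R^d$ with Lévy density $v_0$ and no Gaussian part. Given a known kernel $f$, we observe
$$X(t)=\int_{\mathbb R^d}f(t-s)\,\Lambda(ds)$$
on a cube of $n$ lattice points and wish to recover $v_0$. Many standard models have kernels of unbounded support, among them non-Gaussian Matérn fields [5], CARMA fields [6] and all long memory models.

Glück, Roth and Spodarev [11], extending [14], estimate the Lévy density of $X(0)$ and solve an integral equation for $v_0$. They obtain polynomial rates if the field is $m$-dependent or $\phi$-mixing and the characteristic function of $X(0)$ decays at most polynomially. These assumptions are restrictive. If $f(s)\asymp|s|^{-\theta}$, that characteristic function is bounded by $\exp(-c|u|^{d/\theta})$ for large $|u|$, even for compound Poisson noise. It falls below the sampling error at frequencies logarithmic in $n$. We ask what can be achieved with the joint law of the data.

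### Optimal estimation of $v_0$

Theorems 2.1 and 2.2 bound the minimax risk $R_n$ from both sides in terms of one deterministic function of the kernel. For the usual isotropic kernels they give $R_n=\exp\{-(\log n)^{r+o(1)}\}$, with the following values of $r$.

| Kernel | Gamma type noise | Compound Poisson noise |
|---|---|---|
| Cauchy (power law, short or long memory) | $1/(d+1)$ | $1/d$ |
| Matérn, non-integer order | $1/(d+1)$ | $1/d$ |
| Matérn, integer order (Markov) | $1/d$ | $1/\max(1,d-1)$ |
| Gaussian | $2/(d+2)$ | $\min(1,2/d)$ |

Whenever $r=1$, the risk lies between two powers of $n$. Three consequences stand out.

(a) For gamma type noise and regular kernels, polynomial rates are possible exactly when some filter gives the kernel a support of finite measure (Corollary 2.3).

(b) Up to the $o(1)$ above, long memory costs nothing: Cauchy kernels behave like exponentially decaying Matérn kernels of non-integer order.

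(c) The Markov property saves one dimension.

The constants in the exponents of our upper and lower bounds are not matched. The loss is measured on a compact interval away from zero. In the last column, the lower bounds with $r<1$ are proved only when the admissible jump intensity exceeds a constant depending on $f$. The middle column has no such restriction.

The closest earlier results, besides [11, 14], concern $d=1$. Minimax theory for Lévy processes is developed in [17]. The Mellin estimator of [4] allows a Gaussian part, assumes exponentially decaying correlations and has logarithmic rates. Logarithmic minimax rates for scalar parameters are given in [3] for a special family of kernels. Polynomial upper bounds for exponential shot noise are proved in [13]. We know of no earlier polynomial rate for power-law kernels and of no minimax result for fields of infinite range.

### Concentration in the underlying shift-invariant space

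Linear statistics of the data have the form $\int g\,d\Lambda$, with $g$ in the span of the lattice translates of $f$. If $g$ is concentrated on a small set, the characteristic function of this statistic decays slowly. We show that $d+1$ translates of a concentrated $g$ serve as local coordinates for the size and position of a jump. A kernel smoother in these coordinates gives our estimator.

For the lower bound, we show that if no $g$ is well concentrated, the other jumps act as additive white noise on the whole sample. This requires a sampling inequality at Poisson points. Random sampling in such spaces is studied in [2, 10]. Our intensities are in general far below $\log n$, so the sample has large holes, and we use a multiscale argument in the spirit of Fröhlich and Spencer [9].

### Organization of the paper

Section 2 contains the statistical results and derives them from two analytic propositions. These are proved in Section 3. Section 4 treats isotropic kernels.

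## 2 Minimax estimation of the Lévy density

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure. *Cells* are the cubes $k+[0,1)^d$, $k\in\mathbb Z^d$. Put $\mathbb T=[-\pi,\pi]^d$. For a function $g$ on $\mathbb R^d$ and a real sequence $w$ on $\mathbb Z^d$, let
$$\hat g(\xi)=\int g(s)e^{-is\cdot\xi}ds,\qquad \hat w(\xi)=\sum_jw_je^{-ij\cdot\xi},\qquad g_w(s)=\sum_jw_jg(j-s).$$
A *filtered kernel* is a function $f_a$ with finitely supported $a$. The closure of the filtered kernels in $L^2(\mathbb R^d)$ is denoted by $V$.

Positive constants $c,C$ may change from line to line. They may depend on $f$ and on the parameters of the classes below, but not on $n$, $T$ or $v_0$.

### 2.2 The model

We take $\Lambda$ centred, so that $\Lambda(g)=\int g\,d\Lambda$ is a compensated Poisson integral with
$$\log\mathbb E e^{i\Lambda(g)}=\iint\big(e^{ixg(s)}-1-ixg(s)\big)v_0(x)\,dx\,ds,\qquad g\in L^2. \tag{2.1}$$
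The data are $(X(j))_{j\in W}$, where $W=\{1,\dots,n^{1/d}\}^d$. Any other fixed mesh size reduces to this one by rescaling.

Fix $\beta,B,\lambda>0$ and nondegenerate compact intervals $I\subset\operatorname{int}I'$ with $0\notin I'$. For $p\in\{0,1\}$, let $\mathcal V_p$ be the class of Lévy densities satisfying
$$\|v_0\|_{C^\beta(I')}\le B,\qquad\int x^4v_0\,dx\le B,\qquad\int\min(1,u^2x^2)\,v_0\,dx\le\lambda(\log u)^p\quad(u\ge e).$$
Thus $\mathcal V_0$ describes compound Poisson noise of intensity at most $\lambda$. The class $\mathcal V_1$ allows $v_0(x)\asymp1/|x|$ near zero, as for gamma and variance gamma noise, and we call it *gamma type*. The minimax risk is
$$R_n(\mathcal V_p)=\inf_{\tilde v}\sup_{v_0\in\mathcal V_p}\big(\mathbb E\|\tilde v-v_0\|_{L^2(I)}^2\big)^{1/2}.$$

### 2.3 The screening volume and the main results

Define the *screening volume* of $f$ by
$$S(T)=\inf\Big\{\int\min\big(1,e^{2T}g(s)^2\big)\,ds:\ g\in V,\ \|g\|_2=1\Big\},\qquad T\ge0.$$
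Our lower bounds need only that $V$ has a stable, decaying generator. The kernel itself need not be integrable.

**(K1)** There are $\gamma\in(0,1]$ and a real sequence $q$ such that, with $\varphi=\sum_kq_kf(\cdot-k)$,
$$|f(s)|\le C(1+|s|)^{-d/2-\gamma},\quad|q_k|\le C(1+|k|)^{-d-2\gamma},\quad|\varphi(s)|\le C(1+|s|)^{-d-2\gamma},$$
and $\sum_k|\hat\varphi(\xi+2\pi k)|^2\ge c$ almost everywhere.

Under (K1), $\|g\|_\infty\le C\|g\|_2$ on $V$ by Lemma 3.1, so $c\le S(T)\le e^{2T}$. Moreover $S(T)\le S(T+h)\le e^{2h}S(T)$ for $h\ge0$. Hence there is a unique $T_n$ with
$$T_n\,S(T_n)=\log n,$$
and $T_n\to\infty$.

The upper bounds use two nondegeneracy conditions on a closed cube $U$ with centre $s_0$. Write $\rho(x,s)=|x-1|+|s-s_0|$.

**(K2)** There is a finite vector $G$ of filtered kernels, Lipschitz on $U$, with
$$|xG(s)-G(s_0)|\ge c\min\{1,\rho(x,s)\}\qquad(x\in\mathbb R,\ s\in\mathbb R^d).$$
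Moreover, either $|G(s)|\le C(1+|s|)^{-d-\gamma}$, or $S(T)\ge T^{5/2}$ for large $T$.

**(K3)** On $\mathbb Z^d-U$, the function $\varphi$ is $C^2$, with first and second derivatives bounded by $C(1+|s|)^{-d-2\gamma}$. There is $A_0\ge1$ such that $S(T)\le T^{A_0}$ for large $T$, and
$$\sup_{|\ell|=1}\big|\{\xi\in\mathbb T:|\widehat{b^\ell}(\xi)|\le\exp(-u^{A_0})\}\big|\le e^{-u}\quad\text{for large }u.$$
Here $\ell=(\ell_0,\ell')\in\mathbb R^{1+d}$ and $b^\ell_j=(\ell_0+\ell'\cdot\nabla_s)\varphi(j-s)|_{s=s_0}$.

Theorem 2.5 verifies these conditions for a large class of kernels.

**Theorem 2.1 (gamma type noise).** *Assume (K1). Then $R_n(\mathcal V_1)\ge e^{-CT_n}$ for large $n$. If (K2) and (K3) also hold, then for large $n$*
$$e^{-CT_n}\le R_n(\mathcal V_1)\le e^{-cT_n}.$$

**Theorem 2.2 (compound Poisson noise).** *Assume (K1), and let $n$ and $T$ be large.*

*(a) Under (K2) and (K3), $R_n(\mathcal V_0)\le e^{-cT}$ whenever $T+S(T)\le c\log n$.*

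*(b) Always $R_n(\mathcal V_0)\ge cn^{-1/2}$.*

*(c) Suppose that $\liminf_{t\to\infty}\log S(t)/\log t>1$. There is $\lambda_0=\lambda_0(f)$ such that, for $\lambda\ge\lambda_0$, we have $R_n(\mathcal V_0)\ge e^{-CT}$ whenever $S(T)\ge(\log T)^C\log n$.*

The proofs occupy Sections 2.4 and 2.5.

**Corollary 2.3.** *Assume (K1)–(K3). Then $R_n(\mathcal V_1)=O(n^{-c})$ for some $c>0$ if and only if $V$ contains a nonzero function $g$ with $|\{g\ne0\}|<\infty$. Necessity uses only (K1).*

*Proof.* By Theorem 2.1, it suffices to show that $S$ is bounded exactly when such a $g$ exists. If it exists, then $S\le|\{g\neq0\}|$.

Conversely, suppose $S<M$. Choose unit vectors $g_T=\varphi_{w^T}$ (Lemma 3.1) with $\int\min(1,e^{2T}g_T^2)\le M$. For large $T$, at least half of the mass of $g_T^2$ lies on $\{|g_T|>e^{-T}\}$, a set of measure at most $M$. Therefore $\|w^T\|_\infty\ge c\|g_T\|_\infty\ge c$. After a lattice translation, $|w_0^T|\ge c$.

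Along a subsequence, $w^T$ converges weakly to some $w\ne0$, so $g_T\to\varphi_w$ pointwise. Fatou's lemma gives $|\{\varphi_w\ne0\}|\le M$. ∎

### 2.4 An estimator for the Lévy density $v_0$

**Proposition 2.4.** *Assume (K1)–(K3). For large $T\le c\log n$ there is an estimator $\tilde v$ such that*
$$\sup_{v_0\in\mathcal V_p}\sup_{y\in I}\big(\mathbb E|\tilde v(y)-v_0(y)|^2\big)^{1/2}\le Ce^{-cT}+n^{-c}\exp\{C(T+T^pS(T))\}.$$

This gives Theorem 2.2(a). With $T=cT_n$ and $c$ small, it gives the upper bound of Theorem 2.1.

*Proof.* **Step 1: coordinates for a jump.** Proposition 3.3 provides a constant $A\ge1$ and vectors $H_T$ of $d+1$ filtered kernels such that, with $\varepsilon_T=\exp(-(\log T)^A)$ and $\rho=\rho(x,s)$,
$$\|H_T\|_\infty\le C,\qquad\int\min(1,e^{2T}|H_T|^2)\le CS(T), \tag{2.2}$$
$$\varepsilon_T\rho-Ce^{-T}\le|xH_T(s)-H_T(s_0)|\le C(\rho+e^{-T})\quad\text{if }\rho\le\varepsilon_T. \tag{2.3}$$
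Their filters have support radius and $\ell^1$ norm at most $e^{CT}$. Put $T'=(\log T)^{A+1}$, $\delta=\gamma/(4d)$ and
$$\Gamma=\big(T^\delta G,\ e^{T'/2}H_{T'},\ e^{T/2}H_T\big).$$
The dimension of $\Gamma$ is fixed, and $\varepsilon_{T'}=T^{-o(1)}$. For large $T$,
$$|x\Gamma(s)-\Gamma(s_0)|\ \begin{cases}\ge1&\text{if }\rho\ge e^{-T/4},\\ \le Ce^{-T'/2}&\text{if }\rho\le e^{-T}.\end{cases} \tag{2.4}$$
For the first line, use the first block of $\Gamma$ when $\rho\ge\varepsilon_{T'}$, the second when $\varepsilon_T\le\rho\le\varepsilon_{T'}$, and the third otherwise. The second line follows from (2.3) and the Lipschitz property of $G$.

**Step 2: smoothing.** Taking $x=0$ in (K2) shows that $G(s_0)\neq0$, say $G_1(s_0)\ne0$. For $y\in I$ define the known quantities
$$k_y(x,s)=x^2G_1(s)^2\exp\{-(d+2)T\,|xy^{-1}\Gamma(s)-\Gamma(s_0)|^2\},\qquad m_y=\int_{I'}\!\int k_y\,ds\,dx.$$
By (2.4), $m_y\ge ce^{-(d+1)T}$. The region $\rho(x/y,s)\ge e^{-T/4}$ contributes at most $Ce^{-(d+2)T}$ to $m_y$ and to $\iint k_yv_0$. Hölder continuity now gives
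$$\Big|m_y^{-1}\iint k_yv_0\,dx\,ds-v_0(y)\Big|\le Ce^{-cT}. \tag{2.5}$$

Let $\zeta$ be a centred Gaussian vector with covariance $2(d+2)T\,\mathrm{Id}$, and set
$$\Psi(g)=\iint x^2G_1(s)^2e^{ixg(s)}v_0(x)\,dx\,ds.$$
Then $|\Psi|\le C_0:=(\lambda+B)\|G_1\|_2^2$, and
$$\iint k_yv_0=\mathbb E_\zeta\big[e^{-i\zeta\cdot\Gamma(s_0)}\,\Psi(\zeta\cdot\Gamma/y)\big].$$
Choose $C_1$ with $\mathbb P(|\zeta|>C_1T)\le e^{-(d+2)T}$. Our estimator is
$$\tilde v(y)=m_y^{-1}\operatorname{Re}\mathbb E_\zeta\big[\mathbf 1_{\{|\zeta|\le C_1T\}}\,e^{-i\zeta\cdot\Gamma(s_0)}\,\tilde\Psi(\zeta\cdot\Gamma/y)\big], \tag{2.6}$$
with $\tilde\Psi$ defined next. The truncation of $\zeta$ adds at most $Ce^{-T}$ to (2.5).

**Step 3: estimation of $\Psi$.** Fix $g=\zeta\cdot\Gamma/y$ with $|\zeta|\le C_1T$. As in [4, 17], we differentiate the logarithm of the characteristic function twice, here in the direction $G_1$. By (2.1),
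$$\Psi(g)=\psi_2/\psi_0-(\psi_1/\psi_0)^2,\qquad\psi_k=\mathbb E\big[\Lambda(G_1)^ke^{i\Lambda(g)}\big].$$
Note that $\Lambda(f_a(\cdot-j))=\sum_ia_iX(i+j)$. Since $T\le c\log n$, the shifted variables $\Lambda(G_1(\cdot-j))^ke^{i\Lambda(g(\cdot-j))}$ are observed for all $j$ in a cube $W'$ of at least $2^{-d}n$ points. Let $\tilde\psi_k$ be their average. Define $\tilde\Psi$ by substituting these averages and projecting onto the disc of radius $C_0$, with $\tilde\Psi=0$ if $\tilde\psi_0=0$.

Distinguishing whether or not $\max_k|\tilde\psi_k-\psi_k|\le|\psi_0|/2$, we obtain
$$|\tilde\Psi-\Psi|\le C|\psi_0|^{-3}\max_{k\le2}|\tilde\psi_k-\psi_k|. \tag{2.7}$$

The Poincaré inequality [15, Theorem 18.7] bounds the variance of a square integrable Poisson functional by $\iint\mathbb E|D_{x,s}|^2v_0\,dx\,ds$, where $D_{x,s}$ is its change when a jump $x$ is added at $s$. Since $G_1$ is bounded and $\mathbb E\Lambda(G_1)^4\le C$, the change of $\tilde\psi_k$ has $L^2(\mathbb P)$ norm at most
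$$C(|x|+x^2)\,n^{-1}\sum_{j\in W'}(|g|+|G_1|)(s-j).$$
By (K1), $\int|f(s)f(s+k)|\,ds\le C(1+|k|)^{-\gamma}$. The filters have $\ell^1$ norm at most $e^{CT}$, so
$$\mathbb E|\tilde\psi_k-\psi_k|^2\le e^{CT}n^{-2}\sum_{j,j'\in W'}(1+|j-j'|)^{-\gamma}\le e^{CT}n^{-c}. \tag{2.8}$$

**Step 4: the size of $\psi_0$.** We have $|\psi_0|\ge e^{-2\mathcal E(g)}$, where
$$\mathcal E(g)=\iint\min(1,x^2g(s)^2)\,v_0\,dx\,ds\le C\int\min(1,g^2)\log^p(e+|g|)\,ds.$$
The square root of $\mathcal E$ is subadditive, so the three blocks of $\Gamma$ can be treated separately.

By (2.2), the third block contributes at most $CT^pS(T)$. The second contributes at most $CT'S(T')\le T$, because $CTe^{T'/2}\le e^{T'}$.

The first block contributes at most $C_rT^{(1+\delta)r}\int|G|^r$ for any $r\in(0,2]$. Take $r=1/(1+\delta)$ under the first alternative in (K2) and $r=2$ under the second. This gives at most $C(T+S(T))$.

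Hence $|\psi_0|\ge\exp\{-C(T+T^pS(T))\}$. Combining (2.5)–(2.8) with Minkowski's inequality proves the proposition. ∎

Adding a constant to all observations does not change $\tilde\Psi$. For integrable $f$, an unknown drift is therefore allowed.

### 2.5 Lower bounds

Let $\mathfrak n_\sigma$ be the $N(0,\sigma^2)$ density, and put $F(s)=(f(j-s))_{j\in W}$. By (K1), $|F|\le C$ and $\int|F|^2\le Cn$.

*Proof of Theorem 2.2(b).* For small $\sigma$, the density $\frac\lambda2\mathfrak n_\sigma$ belongs to $\mathcal V_0$. Given the jump positions $s_i$, the data are centred Gaussian with covariance $\sigma^2\sum_iF(s_i)F(s_i)^\top$. Replace $\sigma$ by $\sigma(1+cn^{-1/2})$. For small $c$, this changes the conditional law by at most $1/2$ in total variation. It changes $v_0$ by a quantity of order $n^{-1/2}$ in $L^2(I)$. Le Cam's two-point bound proves the claim. ∎

*Proof of the lower bound in Theorem 2.1 and of Theorem 2.2(c).* Let $\varrho\ge0$ be a nonzero even Schwartz function with $\hat\varrho$ supported in $[-1,1]$. For small fixed $\epsilon,\sigma>0$ and large $\omega$, set
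$$v^*=\epsilon\int_0^1\mathfrak n_r\,\frac{dr}r\quad(p=1),\qquad v^*=\frac\lambda2\,\mathfrak n_\sigma\quad(p=0),$$
$$v^{(0)}=v^*+\epsilon\varrho,\qquad v^{(1)}=v^{(0)}+h,\qquad h(x)=\epsilon\omega^{-\beta}\varrho(x)\cos\omega x.$$
Such band-limited perturbations are standard; compare [3]. Both densities are even and belong to $\mathcal V_p$. Also $\int h=0$ and $\|h\|_{L^2(I)}\ge c\omega^{-\beta}$.

Take $T=T_n$ if $p=1$, and take $T$ as in Theorem 2.2(c) if $p=0$. In both cases $\log n\le e^{3T}$, since $S(T)\le e^{2T}$.

The jumps governed by $v^*$ have the form $\sigma_iZ_i$, with positions $s_i$ and independent standard normal $Z_i$. Given $(s_i,\sigma_i)_i$, their contribution to the data is Gaussian with covariance $\Sigma=\sum_i\sigma_i^2F(s_i)F(s_i)^\top$. If $p=1$, the positions with $\sigma_i\ge e^{-t/\epsilon}$ form a Poisson process of intensity $t$. If $p=0$, the intensity is $\lambda/2$ and $\sigma_i=\sigma$. In either case Proposition 3.7 shows that
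$$\Sigma\ge\sigma_0^2\,\mathrm{Id},\qquad\sigma_0=e^{-CT},$$
with probability at least $1-C/n$.

Let $P_0,P_1$ be the laws of the contributions of the remaining jumps under the two hypotheses. The total variation distance between the laws of the data is at most
$$C/n+\|N(0,\sigma_0^2\,\mathrm{Id})*(P_1-P_0)\|_1.$$
For compound Poisson laws with intensity measures $\nu_0,\nu_1$ of equal finite mass,
$$\mathrm{CP}(\nu_1)-\mathrm{CP}(\nu_0)=(\nu_1-\nu_0)*\int_0^1\mathrm{CP}\big(\nu_0+u(\nu_1-\nu_0)\big)\,du.$$
Apply this to the jumps in a bounded region, and let the region grow. By lower semicontinuity of total variation and rotation invariance of the Gaussian law,
$$\|N(0,\sigma_0^2\,\mathrm{Id})*(P_1-P_0)\|_1\le\int_{\{F\ne0\}}\|h*\mathfrak n_{\sigma_0/|F(s)|}\|_{L^1(\mathbb R)}\,ds.$$

The spectrum of $h$ lies within distance $1$ of $\pm\omega$. The inequality $\|g\|_1\le C\|\hat g\|_{H^1}$ therefore gives $\|h*\mathfrak n_r\|_1\le Ce^{-c\omega^2r^2}$. Choose $\omega=\sigma_0^{-1}\log n\le e^{CT}$. The last integral is then at most
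$$C\int e^{-c\log^2n/|F(s)|^2}ds\le Ce^{-c'\log^2n}\int|F|^2\longrightarrow0.$$
Le Cam's bound yields $R_n\ge c\omega^{-\beta}\ge e^{-CT}$. ∎

### 2.6 Application to isotropic random fields

Consider Gaussian scale mixtures
$$f(s)=\int_0^\infty e^{-t|s|^2}\mu(dt), \tag{2.9}$$
with $\mu\neq0$ a finite positive measure on $(0,\infty)$. They include the kernels $e^{-\kappa|s|}$ and $(1+|s|)^{-\theta}$ considered in [11], and the following families, where $\kappa>0$.

| Kernel | Definition | $D$ |
|---|---|---|
| Cauchy | $f=(\kappa^2+\lvert s\rvert^2)^{-\theta/2}$, $\theta>d/2$, $\theta\ne d$ | $d$ |
| Matérn | $\hat f=(\kappa^2+\lvert\xi\rvert^2)^{-\alpha}$, $\alpha>d/2$, $\alpha\notin\mathbb N$ | $d$ |
| Markov Matérn | the same, with $\alpha\in\mathbb N$ | $d-1$ |
| Gaussian | $f=e^{-\kappa\lvert s\rvert^2}$ | $d/2$ |

**Theorem 2.5.** *Let $f$ have the form (2.9). Suppose that at infinity either $f=O(|s|^{-\theta})$ with $\theta>d$, or $f\asymp|s|^{-\theta}$ with $d/2<\theta<d$.*

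*(a) Conditions (K1) and (K3) hold, and $S(T)=O(T^d)$.*

*(b) For the kernels in the table and large $T$,*
$$c\,(T/\log^2T)^D\le S(T)\le CT^D.$$

*(c) Condition (K2) holds if $\theta>d-1$, and for all kernels in the table.*

The proof is given in Section 4. Substituting (b) into Theorems 2.1 and 2.2 gives the rates announced in the introduction.

**Corollary 2.6.** *For the kernels in the table and large $n$,*
$$c(\log n)^{\frac1{D+1}}\le-\log R_n(\mathcal V_1)\le C(\log n)^{\frac1{D+1}}(\log\log n)^2.$$
*If $D\le1$, then $cn^{-1/2}\le R_n(\mathcal V_0)\le n^{-c}$. If $D>1$, then*
$$c(\log n)^{1/D}\le-\log R_n(\mathcal V_0)\le(\log n)^{1/D}(\log\log n)^C,$$
*where the last inequality requires $\lambda\ge\lambda_0(f)$.*

For $d=1$, the bound $R_n(\mathcal V_0)\le n^{-c}$ holds for every kernel in Theorem 2.5, including those with long memory.

## 3 Concentration and sampling in a shift-invariant space

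### 3.1 The setting

Assume (K1) throughout this section. For $L\in\mathbb N$ and $z\in L\mathbb Z^d$, let
$$\chi_z(s)=\prod_{i=1}^d\cos\Big(\frac{\pi(s_i-z_i)}{2L}\Big)\mathbf 1_{\{|s_i-z_i|\le L\}},\qquad\text{so that }\sum_z\chi_z^2=1.$$
Put $w^*(s)=\sum_j|w_j|(1+|j-s|)^{-d-\gamma}$.

**Lemma 3.1.** *We have $V=\{\varphi_w:w\in\ell^2\}$, $\|\varphi_w\|_2\asymp\|w\|_2$ and $\|f_a\|_2\ge c\|a\|_2$. Moreover,*
$$|\varphi_w|\le Cw^*,\qquad\sum_{\text{cells }J}\sup_J(w^*)^2\le C\|w\|_2^2, \tag{3.1}$$
$$\sum_z|\varphi_{\chi_zw}-\chi_z\varphi_w|^2\le CL^{-2\gamma}(w^*)^2. \tag{3.2}$$
*If $w$ is supported in $[-L,L]^d$, then*
$$|\varphi_w|\le CL^{-\gamma}w^*\quad\text{outside }[-2L,2L)^d. \tag{3.3}$$

*Proof.* The periodization of $|\hat\varphi|^2$ is the Fourier series of the summable sequence $r_k=\langle\varphi,\varphi(\cdot+k)\rangle$. It is bounded above and below, so $\|\varphi_w\|_2\asymp\|w\|_2$.

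From $\hat\varphi=\hat q\hat f$ we get $\sum_k|\hat f(\xi+2\pi k)|^2\ge c|\hat q(\xi)|^{-2}\ge c'$. This proves the bound for $f_a$ and shows that $1/\hat q\in L^2(\mathbb T)$. Hence $f$ and $\varphi$ generate the same space.

Estimates (3.1) and (3.3) follow from the decay of $\varphi$ and Young's inequality. Estimate (3.2) follows from Minkowski's inequality and $\sum_z|\chi_z(j)-\chi_z(s)|^2\le C(|j-s|/L)^{2\gamma}$. ∎

### 3.2 Concentrated functions as local coordinates

Write $(w\star b)_k=\sum_jw_jb_{j-k}$.

**Lemma 3.2.** *Let $T$ be large and $1\le M\le e^T$. Let $g=\varphi_w$ satisfy $\|g\|_2=1$ and $\int\min(1,e^{2T}g^2)\le M$. There is $c_1=c_1(f)>0$ such that, if $\|b\|_1\le C$ and $|\{\xi\in\mathbb T:|\hat b|<\tau\}|\le c_1/M$, then*
$$\|w\star b\|_\infty\ge c\tau^2M^{-1/2}-Ce^{-T/2}.$$

*Proof.* By Wiener's lemma, $r$ has a convolution inverse in $\ell^1$. The coefficient map $g\mapsto r^{-1}*(\langle g,\varphi(j-\cdot)\rangle)_j$ is therefore bounded from $L^1$ to $\ell^1$ and from $L^2$ to $\ell^2$.

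Split $g$ according to whether $|g|>e^{-T}$. This gives $w=w'+w''$ with $\|w'\|_1\le C\sqrt M$ and $\|w''\|_2\le Ce^{-T/2}$. In particular, $\|w'\|_2\ge c$. For small $c_1$, Parseval's identity yields
$$\|w'\star b\|_2^2\ge\tau^2\big(\|w'\|_2^2-\|w'\|_1^2\,c_1/M\big)\ge c\tau^2.$$
Now use $\|w'\star b\|_1\le C\sqrt M$ and $\|w''\star b\|_\infty\le Ce^{-T/2}$. ∎

**Proposition 3.3.** *Assume also (K3). There is $A\ge1$ such that, for large $T$, some vector $H_T$ of $d+1$ filtered kernels satisfies (2.2) and (2.3). Its filters have support radius and $\ell^1$ norm at most $e^{CT}$.*

*Proof.* Choose $g=\varphi_w$ as in Lemma 3.2 with $M=1+S(T)$. Put $u_k=(g,\nabla g)(s_0+k)\in\mathbb R^{1+d}$. Then $|u_k|\le C$ and $\ell\cdot u_k=(w\star b^\ell)_k$. By (K3) and Lemma 3.2,
$$\max_k|\ell\cdot u_k|\ge\exp(-(\log T)^C)\quad\text{for every unit vector }\ell.$$
Choose $k_0,\dots,k_d$ successively, each time taking $\ell$ orthogonal to the vectors already chosen. The matrix with rows $u_{k_i}$ has determinant at least $\exp(-(d+1)(\log T)^C)$ in modulus. For $A$ large, its smallest singular value is therefore at least $\varepsilon_T^{1/2}$.

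Let $H=(g(\cdot+k_i))_{i=0}^d$. This matrix is the derivative of $(x,s)\mapsto xH(s)$ at $(1,s_0)$, and $\|H\|_{C^2(U)}\le C$. Taylor's formula gives (2.3) for $H$. Clearly $H$ satisfies (2.2).

It remains to pass to finite filters. Take $L=\lceil e^{2T/\gamma}\rceil$ and multiply the coefficients of each component of $H$ by $\chi_0$. Then truncate $q$ in the definition of $\varphi$ at radius $e^{CT}$, with $C$ large. By (3.1), (3.2) and (K1), the resulting vector $H_T$ is within $e^{-T}$ of $\chi_0H$, both uniformly and in $L^2$. Since $0\le\chi_0\le1$ everywhere and $\chi_0\ge1-e^{-T}$ on $U$, both properties persist. ∎

### 3.3 Sampling at Poisson points

For a point configuration $\Pi$, define a quadratic form on the sequences supported in $z+[-L,L]^d$ by
$$Q_{z,L}(w)=\sum_{s\in\Pi\cap(z+[-2L,2L)^d)}\varphi_w(s)^2.$$
Put $L_T=\lceil e^{7T/\gamma}\rceil$. Let $N_T(\Pi,z)$ be the number of eigenvalues of $Q_{z,L_T}$ below $e^{-9T}$, and write $N_T(\Pi)=N_T(\Pi,0)$.

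Call a point process *$T$-admissible* if its restrictions to the cells, shifted to the origin, are i.i.d. and contain at most $2e^{3T}$ points. All scales below are assumed to exceed a large constant $T_*$.

The first lemma is a version of IMS localization [8].

**Lemma 3.4.** *Let $\Pi$ be $T$-admissible and $L\ge3L_T$. The number of eigenvalues of $Q_{0,L}$ below $e^{-10T}$ is at most $\sum_zN_T(\Pi,z)$. The sum is over the at most $(3L/L_T)^d$ points $z\in L_T\mathbb Z^d$ with $|z|_\infty\le L+L_T$.*

*Proof.* Use the functions $\chi_z$ at scale $L_T$. Suppose each $\chi_zw$ is orthogonal to the eigenvectors counted by $N_T(\Pi,z)$. By (3.1) and (3.2),
$$e^{-9T}\|w\|_2^2\le\sum_zQ_{z,L_T}(\chi_zw)\le2Q_{0,L}(w)+Ce^{3T}e^{-14T}\|w\|_2^2.$$
The min–max principle completes the proof. ∎

**Lemma 3.5.** *A Poisson process of intensity $t$ contains a $T$-admissible process $\Pi$ with $\mathbb Ee^{N_T(\Pi)}\le1+C_Te^{-ct}$, where $C_T$ is locally bounded in $T$.*

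*Proof.* Fix a small $\epsilon>0$. By the decay of $\varphi$, the unit cell has, up to a null set, a finite partition into sets $P_i$ of positive measure with
$$\sum_j\max_i\operatorname{osc}_{P_i}\varphi(j-\cdot)\le\epsilon.$$
Keep one Poisson point in each nonempty $P_i+k$.

Suppose all these sets in $[-2L_T,2L_T)^d$ are nonempty. On each of them replace $\varphi_w$ by its value at the chosen point. By Young's inequality, this changes $\varphi_w$ by at most $\epsilon\|w\|_2$ in $L^2$. With (3.3), we obtain
$$Q_{0,L_T}(w)^{1/2}\ge(c-\epsilon-CL_T^{-\gamma})\|w\|_2,$$
so $N_T=0$. The complementary event has probability at most $CL_T^de^{-ct}$, and always $N_T\le(3L_T)^d$. ∎

The next lemma is the induction step. Its log-determinant potential is familiar from linear bandit problems [1].

**Lemma 3.6.** *Let $T\ge10T'$, $0<\eta\le1$, $0<t\le e^T/4$ and $c_0=4^{-d}/128$. Let $\Pi$ be $T'$-admissible, with*
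$$\mathbb Ee^{\eta N_{T'}(\Pi)}\le1+L_T^{-d}.$$
*Adding some points of an independent Poisson process of intensity $t$ gives a $T$-admissible process $\Pi'$ with*
$$\mathbb P(N_T(\Pi')\ge1)\le5e^{-c_0\eta tS(T)},\qquad\mathbb Ee^{c_0\eta N_T(\Pi')}\le1+4e^{-c_0\eta tS(T)}.$$

*Proof.* Write $S=S(T)$, $L=L_T$ and $J=[-2L,2L)^d$. Let $Q=Q_{0,L}$ be the form of $\Pi$.

*The old points.* By Lemma 3.4, $Q$ has at most $Y=\sum_zN_{T'}(\Pi,z)$ eigenvalues below $e^{-T}$. There are at most $L^d$ summands. They split into $4^d$ families, each consisting of independent variables. Hölder's inequality gives
$$\mathbb E\exp(4^{-d}\eta Y)\le e. \tag{3.4}$$

*The new points.* Add all new points except those in *overloaded* cells, which contain more than $e^{3T}$ of them. Since $tS\le e^{3T}/4$, the probability of an overloaded cell in $J$ is at most
$$|J|\exp(2t-e^{3T})\le e^{-tS}.$$
If there is none, the form $Q'$ of the new points in $J$ satisfies $Q'(w)\le Ce^{3T}\|w\|_2^2$.

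Condition on $\Pi$. Let $E$ be spanned by the eigenvectors of $Q$ with eigenvalues below $e^{-T}$, so that $\dim E\le Y$. Reveal the new points in $J$ one at a time. Let $A_i$ be the matrix on $E$ of the form of the first $i$ points, and put
$$\Delta_i=\log\det(\mathrm{Id}+e^{4T}A_i).$$
Call $A_i$ *deficient* if it has an eigenvalue below $e^{-4T}$. In that case let $u$ be a corresponding unit eigenvector, and put $g=\varphi_u/\|\varphi_u\|_2$. If the next point is $s$, the rank-one determinant formula and concavity give
$$\Delta_{i+1}-\Delta_i\ge\log\big(1+\tfrac12e^{4T}\varphi_u(s)^2\big)\ge\log\big(1+e^{3T}g(s)^2\big)\ge T\min\big(1,e^{2T}g(s)^2\big).$$
By the definition of $S$ and (3.3), $\int_J\min(1,e^{2T}g^2)\ge S/2$. The point $s$ is uniform in $J$. Hence, while $A_i$ is deficient, the conditional expectation of $e^{-(\Delta_{i+1}-\Delta_i)/T}$ is at most $1-S/(4|J|)$.

Deficiency cannot reappear once it is lost. Iterating, and averaging over the Poisson number $m$ of points, we get
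$$\mathbb E\big[e^{-\Delta_m/T};\ A_m\text{ deficient}\,\big|\,\Pi\big]\le e^{-tS/4}.$$
Without overload, $\Delta_m\le8TY$. So the conditional probability that $A_m$ is deficient and no cell in $J$ is overloaded is at most $e^{8Y-tS/4}$.

*Conclusion.* Suppose $A_m$ is not deficient and there is no overload. Write $w=u+u'$ with $u\in E$ and $u'\perp E$. Then
$$\|u'\|_2\le e^{T/2}Q(w)^{1/2},\qquad\|u\|_2\le e^{2T}\big(Q'(w)^{1/2}+Ce^{3T/2}\|u'\|_2\big).$$
Thus $(Q+Q')(w)\ge ce^{-8T}\|w\|_2^2$, and $N_T(\Pi')=0$. Using (3.4),
$$\mathbb P(N_T(\Pi')\ge1)\le\mathbb P(Y>tS/64)+e^{-tS/8}+e^{-tS}\le5e^{-2c_0\eta tS}.$$
Finally, $N_T(\Pi')\le Y$. The Cauchy–Schwarz inequality and (3.4) give the moment bound. ∎

**Proposition 3.7.** *Let $\mathcal P$ be a homogeneous Poisson process and let $n$ be large. With probability at least $1-C/n$,*
$$\sum_{s\in\mathcal P}f_a(s)^2\ge e^{-11T}\|a\|_2^2\quad\text{for all }a\in\mathbb R^W \tag{3.5}$$
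*in each of the following cases.*

*(a) $T=T_n$, and the intensity is at least $CT_n$.*

*(b) $S$ and $T$ satisfy the assumptions of Theorem 2.2(c), and the intensity exceeds a constant depending only on $f$.*

*Proof.* Let $\Pi\subset\mathcal P$ be $T$-admissible, and put $L=L_T\lceil n^{1/\gamma}\rceil$. By Lemma 3.4, all eigenvalues of $Q_{0,L}$ are at least $e^{-10T}$, except with probability at most
$$n^C\,\mathbb P(N_T(\Pi)\ge1). \tag{3.6}$$

This eigenvalue bound implies (3.5). Indeed, write $f_a=\varphi_w$, which holds outside a null set independent of $a$. By (K1), the $L^2$ norm of $f_a$ outside $[-L/2,L/2]^d$ is at most $C\sqrt nL^{-\gamma}\|a\|_2\le\|f_a\|_2/2$. With $\chi_0$ at scale $L$, (3.2) therefore gives $\|\chi_0w\|_2\ge c\|w\|_2$. Applying (3.2) again,
$$ce^{-5T}\|w\|_2\le Q_{0,L}(\chi_0w)^{1/2}\le\Big(\sum_{s\in\Pi}f_a(s)^2\Big)^{1/2}+Ce^{3T/2}e^{-7T}\|w\|_2.$$
Since $\|w\|_2\ge c\|a\|_2$, we obtain (3.5). It remains to construct $\Pi$ so that (3.6) is small. We view $\mathcal P$ as a union of independent Poisson processes.

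(a) Put $t=C_2T_n$, with $C_2$ large. Apply Lemma 3.5 at scale $T_*$ with intensity $t$. Then apply Lemma 3.6 with $T'=T_*$, $\eta=1$ and the same $t$. We obtain $\mathbb P(N_{T_n}\ge1)\le5n^{-c_0C_2}$, which suffices.

(b) Choose $\delta>0$, and enlarge $T_*$, so that $S(\tau)\ge\tau^{1+2\delta}$ for $\tau\ge T_*$. Put $\tau_k=\tau_0^{(1+\delta)^k}$, choosing $\tau_0\in[T_*,T_*^{1+\delta}]$ so that $\tau_m=T$ for some $m\le C\log\log T$. We construct $\tau_k$-admissible processes $\Pi_k$ with
$$\mathbb E\exp\big(c_0^kN_{\tau_k}(\Pi_k)\big)\le1+L_{\tau_{k+1}}^{-d}.$$
For $k=0$, use Lemma 3.5 with a large constant intensity $t_0$. For $k\ge1$, use Lemma 3.6 with $\eta=c_0^{k-1}$ and $t=2^{-k}$. The induction closes if
$$(c_0/2)^k\tau_k^{1+2\delta}\ge d\log L_{\tau_{k+1}}+\log4.$$
The right side is at most $C\tau_k^{1+\delta}$, so this holds for every $k$ once $T_*$ is large.

The total intensity used is at most $t_0+1$, and
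$$\mathbb P(N_T(\Pi_m)\ge1)\le5\exp\{-(c_0/2)^mS(T)\}\le5\exp\{-S(T)/(\log T)^{C}\}.$$
This makes (3.6) at most $C/n$, provided the exponent in Theorem 2.2(c) is large enough. ∎

## 4 Isotropic kernels

We prove Theorem 2.5 with $U=[\frac14,\frac34]^d$ and $s_0=(\frac12,\dots,\frac12)$.

### 4.1 Analytic preliminaries

Formula (2.9) extends $f$ holomorphically, with
$$|f(s+z)|\le f(s/2)\qquad(s\ne0,\ z\in\mathbb C^d,\ |z|\le|s|/4). \tag{4.1}$$
Writing $\xi^2=\sum_i\xi_i^2$, Poisson summation gives
$$\vartheta_t(s,\xi):=\sum_je^{-t|j-s|^2-i(j-s)\cdot\xi}=(\pi/t)^{d/2}\sum_ke^{-(\xi+2\pi k)^2/4t}e^{-2\pi ik\cdot s}.$$
Integrating against $\mu$, we obtain the Fourier series
$$\sum_jf(j-s)e^{-ij\cdot\xi}=e^{-is\cdot\xi}\big(\hat f(\xi)+R(s,\xi)\big),\qquad\hat f(\xi)=\int(\pi/t)^{d/2}e^{-\xi^2/4t}\mu(dt). \tag{4.2}$$

The remainder $R$ is holomorphic in $\mathcal O=\{|\operatorname{Re}\xi|_\infty<4,\ |\operatorname{Im}\xi|<1\}$ and bounded uniformly in $s$. For $s\in U$, the same holds for its first two derivatives in $s$. To see this, use the first series for $\vartheta_t$ when $t\ge1$ and the second when $t<1$. On the cone $|\operatorname{Im}\xi|<|\operatorname{Re}\xi|/2$, the function $\hat f$ is holomorphic and bounded by $C|\xi|^{-d}$.

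We use a standard form of propagation of smallness; see [16] for sharper versions.

**Lemma 4.1.** *Let $\Omega$ be a connected Riemann domain over $\mathbb C^d$. Let $E,E'\subset\Omega$ be compact, with $E'$ projecting injectively into $\mathbb R^d$. If $h$ is holomorphic, $K\ge1$, $\sup_\Omega|h|\le e^K$ and $\sup_E|h|\ge e^{-K}$, then*
$$|\{\xi\in E':|h(\xi)|\le e^{-CKu}\}|\le e^{-u}\qquad(u\ge1),$$
*where $C$ depends only on $\Omega,E,E'$.*

*Proof.* Cover $E'$ by finitely many small real cubes. Apply the two-constants theorem, one variable at a time, along fixed chains of polydiscs. This shows that each cube contains a point where $|h|\ge e^{-CK}$. On each real line through that point, Cartan's estimate [18, Lecture 11] gives $|h|>e^{-CKu}$ in the cube, outside a set of length $ce^{-u}$. Integrate in polar coordinates. ∎

### 4.2 The conditions on the kernel

**Condition (K1).** If $\theta>d$, take $\varphi=f$. The lower bound on the periodization follows from $\hat f>0$, and the derivative bounds in (K3) follow from (4.1).

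Let $d/2<\theta<d$. Then $\mu((0,t])\le e f(t^{-1/2}e_1)\le Ct^{\theta/2}$. Splitting (2.9) dyadically and using the lower bound on $f$ gives $\mu([t/C,Ct])\ge ct^{\theta/2}$ for small $t$. Hence $\hat f(\xi)\asymp|\xi|^{\theta-d}$ near zero.

We take the cardinal interpolation generator (compare [7]):
$$\hat q(\xi)=\Big(\sum_k\hat f(\xi+2\pi k)\Big)^{-1}=\frac1{\hat f(\xi)+R(0,\xi)}.$$
This function is smooth off $2\pi\mathbb Z^d$. By Cauchy's estimates, its derivatives of order $m$ are $O(|\xi|^{d-\theta-m})$ near zero. A dyadic decomposition and integration by parts give $q_j=O(|j|^{-2d+\theta})$. By (4.2),
$$\sum_j\varphi(j-s)e^{-ij\cdot\xi}=e^{-is\cdot\xi}\big(1+\hat q(\xi)(R(s,\xi)-R(0,\xi))\big).$$
The same argument gives the same decay for $\varphi$, and for its first two derivatives on $\mathbb Z^d-U$. Finally, $\hat\varphi=\hat q\hat f\ge c$ on $\mathbb T$. This proves (K1).

In both cases $\hat q(\xi)\ge c|\xi|^d$ on $\mathbb T$.

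**The bound $S(T)\le CT^d$.** Let $a$ be the $m$th difference in the first coordinate, with $m=\lceil T\rceil$. By (4.1) and Cauchy's estimate, for $|s|\ge24m$,
$$|f_a(s)|\le m!\,(8/|s|)^mf(s/4)\le3^{-m}f(s/4).$$
Since $\|f_a\|_2\ge c\|a\|_2\ge c$, the claim follows.

For the rest of (K3), and again in Section 4.3, we need the following lemma.

**Lemma 4.2.** *Let $h=\hat fh_1+h_2$, where $h_1,h_2$ are holomorphic and bounded by $C$ in $\mathcal O$, and let $|h|$ be even on $\mathbb T$. Suppose that $m\ge2$ and that, for a fixed small $\epsilon_0$,*
$$\sup\{|h(\xi)|:\xi\in\mathbb R^d,\ \epsilon\le|\xi|\le2\epsilon\}\ge(\epsilon/m)^{Cm}\qquad(0<\epsilon\le\epsilon_0). \tag{4.3}$$
*Then*
$$\big|\{\xi\in\mathbb T:|\hat qh|\le e^{-C'mu(u+\log m)}\}\big|\le e^{-u}\qquad(u\ge1). \tag{4.4}$$

*Proof.* The function $h(\epsilon\,\cdot)$ is bounded by $C\epsilon^{-d}$ on a fixed complex neighbourhood of $\{1\le|\xi|\le2\}$. Apply Lemma 4.1 there, with $K=Cm\log(m/\epsilon)$, for each $\epsilon=2^{-k}\epsilon_0\ge ce^{-u}$. Apply it once more to $h$ on $\mathbb T\cap\{|\xi|\ge\epsilon_0\}$. When $d=1$, evenness covers both components.

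Add the exceptional measures and the volume of the remaining ball, and use $\hat q\ge c|\xi|^d$. This gives (4.4) with $Ce^{-u}$ on the right. Enlarging $C'$ removes the constant. ∎

**The sublevel estimate in (K3).** We have $\widehat{b^\ell}=\hat qh$, where $h$ is obtained by applying $\ell_0+\ell'\cdot\nabla_s$ to (4.2) at $s_0$. Thus $h$ has the form required in Lemma 4.2, and
$$e^{is_0\cdot\xi}h(\xi)=\int(\ell_0+2it\,\ell'\cdot\nabla_\xi)\,\vartheta_t(s_0,\xi)\,\mu(dt).$$
Jacobi's product formula gives
$$\vartheta_t(s_0,\xi)=c_t\prod_{i=1}^d\Big[\cos(\xi_i/2)\prod_{k\ge1}\big(1+2e^{-2kt}\cos\xi_i+e^{-4kt}\big)\Big],\qquad c_t>0.$$
Inside $\mathbb T$, this function is positive, and its $i$th partial derivative has the sign of $-\xi_i$. For $|\xi|\le1$ and $t$ in a compact set, that derivative has modulus at least $c|\xi_i|$.

Take $|\xi_i|=\epsilon/\sqrt d$, with signs opposite to those of $\ell'$. The real part of the integral has modulus at least $c|\ell_0|$, and the imaginary part is at least $c\epsilon|\ell'|$. So (4.3) holds with $m=2$, and (4.4) completes the proof of Theorem 2.5(a).

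**Condition (K2).** Let $G$ have the components
$$G_{i,k}(s)=f((k+1)e_i-s)-f(ke_i-s),\qquad1\le i\le d,\quad k\in\{-1,0,1\}.$$
Since $f$ is radial and strictly decreasing, $G_{i,k}(s)$ has the sign of $s_i-k-\frac12$.

If $xG(s)$ is close to $G(s_0)$, then $G_{i,-1}(s)$ and $G_{i,1}(s)$ have opposite signs for each $i$. Hence $s\in[-\frac12,\frac32]^d$. As $G$ is continuous and never zero, $x$ is bounded too.

On this compact set, the components $G_{i,0}$ show that $xG(s)=G(s_0)$ only at $(1,s_0)$. The derivative there is injective, because $\nabla G_{i,0}(s_0)$ is a positive multiple of $e_i$, $G_{i,0}(s_0)=0$ and $G(s_0)\ne0$. This proves the inequality in (K2).

By (4.1), $G=O(|s|^{-\theta-1})$. If $\theta>d-1$, the first alternative in (K2) holds after decreasing $\gamma$. A Cauchy kernel with $\theta\le d-1$ has $d\ge3$, so the second alternative follows from Theorem 2.5(b). The proof of (b) does not use (K2), and this establishes (c).

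### 4.3 The screening volume

**Upper bounds.** For the Gaussian kernel, taking $g=f/\|f\|_2$ gives $S(T)\le CT^{d/2}$. Only the Markov case remains. We use the dimension count behind multipole expansions [12].

Let $m=\lceil T\rceil$. For $s\ne0$, the function $z\mapsto f(z-s)$ solves $(\kappa^2-\Delta)^\alpha u=0$ near zero. Its Taylor polynomial of degree $m$ is determined by the coefficients of order less than $2\alpha$ in $z_1$. These polynomials therefore lie in a space of dimension at most $2\alpha(m+1)^{d-1}$, independent of $s$.

Hence there is a filter $a$ with $\|a\|_2=1$, supported in a ball of radius $L\le Cm^{(d-1)/d}$, that annihilates all of them. For $|s|\ge12L$, (4.1) bounds the Taylor remainder and gives
$$|f_a(s)|\le CL^{d/2}3^{-m}f(s/2)\le Ce^{-T-c|s|}.$$
Thus $S(T)\le CL^d\le CT^{d-1}$.

**Lower bounds.** We may assume $D>0$. For real $\phi\in L^2(U)$, extended by zero, put $b^\phi_j=\int\phi(s)\varphi(j-s)\,ds$. By (4.2), $\widehat{b^\phi}=\hat qh_\phi$, where
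$$h_\phi(\xi)=\sum_k\hat f(\xi+2\pi k)\,\hat\phi(\xi+2\pi k).$$
If $\|\phi\|_2=1$, then $\|b^\phi\|_1\le C$, and the terms with $k\ne0$ sum to a function holomorphic and bounded by $C$ in $\mathcal O$.

**Lemma 4.3.** *For each kernel in the table of Section 2.6 and each integer $m\ge2$, there is a subspace of $L^2(U)$ of dimension at least $m^D$ such that $h_\phi$ satisfies (4.4) for all its unit vectors $\phi$.*

*Proof.* First let $\phi$ be a polynomial on $U$ of degree at most $m$ in each variable, with $\|\phi\|_2=1$. The moduli of its coefficients sum to at most $C^m$. Expanding one factor in $\int\phi^2=1$ shows that some moment of $\phi$, of order at most $m$ in each variable, has modulus at least $C^{-m}$. Cauchy's estimate and Lemma 4.1, applied to $\hat\phi(\epsilon\,\cdot)$, give
$$\sup\{|\hat\phi(\xi)|:\xi\in\mathbb R^d,\ \epsilon\le|\xi|\le2\epsilon\}\ge(\epsilon/m)^{Cm}\qquad(\epsilon\le1/4). \tag{4.5}$$
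In the first three cases below, we recover $\hat\phi$ from a singularity of $h_\phi$. All continuations take place on fixed, relatively compact domains.

*Matérn, $\alpha\notin\mathbb N$.* Use all the polynomials above. The terms with $k\ne0$ have a bounded holomorphic sum on
$$\{|\operatorname{Re}\xi|_\infty<4,\ |\operatorname{Im}\xi|^2<\kappa^2+1\}.$$
Continue $h_\phi$ along a loop around $i\kappa$ in the $\xi_1$-plane. It changes by $(e^{-2\pi i\alpha}-1)\hat f\hat\phi$. By (4.5), one of the two branches has modulus at least $m^{-Cm}$ somewhere over $\mathbb T$. Lemma 4.1, on a Riemann domain carrying both branches, gives (4.4).

*Matérn, $\alpha\in\mathbb N$.* Use the polynomials that do not depend on $s_1$. The function $(\kappa^2+\xi^2)^\alpha h_\phi$ is holomorphic and bounded on the domain just displayed. It equals $\hat\phi$ at the points
$$\big(i\sqrt{\kappa^2+|\xi'|^2},\,\xi'\big),\qquad\xi'\in\mathbb R^{d-1},\ |\xi'|\le\tfrac12.$$
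At these points the integral in $s_1$ is a positive factor bounded below. Apply (4.5) in dimension $d-1$, and then Lemma 4.1.

*Cauchy.* Use all the polynomials. Here $\hat f=cx^\nu K_\nu(x)$, with $x=\kappa\sqrt{\xi^2}$ and $\nu=(\theta-d)/2$. By [19, (10.34.2)], the continuation $x\mapsto e^{l\pi i}x$ changes $x^\nu K_\nu(x)$ by
$$-i\pi e^{l\pi i\nu}\,\frac{\sin l\pi\nu}{\sin\pi\nu}\,x^\nu I_\nu(x),$$
interpreted as a limit for integer $\nu$. For $d\ge2$, a loop around the quadric $\xi^2=0$ realizes $l=1$. For $d=1$, a loop around zero realizes $l=2$. Unless $d=1$ and $\theta$ is even, the change has modulus at least $cx^C$ for small $x>0$.

Both branches of $h_\phi(\epsilon\,\cdot)$ are bounded by $\epsilon^{-C}$ on a fixed Riemann domain. By (4.5), one of them has modulus at least $(\epsilon/m)^{Cm}$ somewhere over $\{1\le|\xi|\le2\}$. Lemma 4.1 gives (4.3) for the original branch, and Lemma 4.2 applies.

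If $d=1$ and $\theta$ is even, then $\hat f$ is $e^{-\kappa|\xi|}$ times a polynomial in $|\xi|$. It agrees on the two half-lines with different entire functions $E_+$ and $E_-$. By periodicity, $h_\phi|_{(0,2\pi)}$ has a bounded holomorphic extension $\tilde h$ near $[-1,2\pi+1]$. On $[-1,1]$,
$$\tilde h(\xi)-\tilde h(\xi+2\pi)=(E_+-E_-)(\xi)\,\hat\phi(\xi).$$
Apply (4.5) with a fixed small $\epsilon$, and then Lemma 4.1.

*Gaussian.* Use $\phi=f_a|_U$, with $a$ supported in $[0,\sqrt m]^d$. Then $e^{\kappa|s|^2}\phi$ is a polynomial of degree at most $\sqrt m$ in each variable $e^{2\kappa s_i}$, with coefficients $a_je^{-\kappa|j|^2}$. So $\|\phi\|_2=1$ implies $\|a\|_2\le e^{Cm}$. Since $1=\sum_ja_jb^\phi_j$, Parseval's identity gives $\sup_{\mathbb T}|h_\phi|\ge e^{-Cm}$. The function $h_\phi$ is holomorphic and bounded in $\mathcal O$, so Lemma 4.1 applies. ∎

*Proof of the lower bound in Theorem 2.5(b).* Let $M=1+S(T)\le CT^d$, and choose $g=\varphi_w$ as in Lemma 3.2. Call $k\in\mathbb Z^d$ *exceptional* if $|g|>e^{-T}$ on at least half of $U+k$. There are at most $CM$ exceptional indices.

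By (4.1), the Cauchy–Schwarz inequality and $\|a\|_2\le C\|f_a\|_2$, every unit vector of $V$ extends to a fixed complex neighbourhood of $U+k$ with a uniform bound. Lemma 4.1 therefore gives $\sup_{U+k}|g|\le e^{-cT}$ for all nonexceptional $k$.

Take $m=\lceil CM^{1/D}\rceil$, with $C$ large. By counting dimensions, the space of Lemma 4.3 contains a unit vector $\phi$ orthogonal to $g(\cdot+k)$ for every exceptional $k$. Since $(w\star b^\phi)_k=\int\phi(s)g(s+k)\,ds$,
$$\|w\star b^\phi\|_\infty\le e^{-cT}.$$
On the other hand, (4.4) with $u=C\log T$ and Lemma 3.2 give
$$\|w\star b^\phi\|_\infty\ge e^{-Cm\log^2T}-Ce^{-T/2}.$$
Hence $m\ge cT/\log^2T$, and so $S(T)\ge c\,(T/\log^2T)^D$. ∎
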